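# Limits on Vacuum Emission and Pair Production by Finite Laser Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vacuum polarisation by an arbitrary free Maxwell field of finite energy. The light-by-light scattering signal is bounded at each frequency by an explicit functional of the laser spectrum, whatever the number, focussing, polarisation and timing of the beams. The bound is sharp for narrow spectra, simultaneously at all signal frequencies, including the background-free ones outside the laser band. The leading signal vanishes only for null fields. We prove that every such field of finite energy creates pairs instead, and obtain the lowest-order probability for the Hopfion explicitly.

## 1. Introduction

A laser facility delivers a certain energy with a certain spectrum. The experimenter may then split, delay, polarise and focus the light at will. How strongly can the vacuum be made to respond, and can it fail to respond at all?

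Heinzl's overview [1] gives first answers. It estimates vacuum emission from the photon number, the focal area and the light-by-light cross section. It leaves open how the result depends on the focussing parameter $\kappa=w/z_R$, the ratio of waist to Rayleigh length. It also notes that for null fields both the emission amplitude and the locally constant pair production rate vanish.

We replace these statements by two results, each valid at the leading order of the process concerned.

**(I)** Let $A(\omega)^2$ be the spectral energy density of the total laser field and $A_s(\omega)^2$ that of the signal. With $\lambda=2\alpha^2/45m^4$ and $\omega_3=\omega_1+\omega_2-\omega$,

$$
A_s(\omega)\le A_{\max}(\omega)\equiv\frac{7\lambda\omega}{\pi}\int_{\omega_i>0} d\omega_1 d\omega_2\,\frac{\sqrt{\omega\,\omega_1\omega_2\omega_3}}{\omega_1+\omega_2}\,A(\omega_1)A(\omega_2)A(\omega_3). \tag{1}
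$$

This holds for spectra of any width. For narrow spectra it can be approached arbitrarily closely at all $\omega$ at once.

**(II)** Every nonzero null field of finite energy creates pairs. Consequently no finite-energy field leaves the vacuum inert.

We use Heaviside–Lorentz units with $\hbar=c=1$.

## 2. Finite Laser Pulses: Theory

### 2.1 Describing the laser field

We adopt no beam model. Let $k=\omega(1,\mathbf n)$, and let $\mathbf e(\mathbf n)$ be a unit vector with $\mathbf n\times\mathbf e=-i\mathbf e$. Any free field of finite energy can be written as

$$
\mathbf E+i\mathbf B=\mathbf U+\bar{\mathbf V},\qquad 
(\mathbf U,\mathbf V)=\frac1{2\pi^{3/2}}\int d\omega\,d^2n\;\omega\,(\mathbf e f_+,\ \bar{\mathbf e}f_-)\,e^{-ik\cdot x}. \tag{2}
$$

For a helicity doublet $\phi$ on the sphere, put $\|\phi\|^2=\sum_h\int d^2n\,|\phi_h|^2$. Then $A(\omega)=\|f(\omega)\|$, and the energy is $W=\int A^2d\omega$. We also assume $\int\omega A^2d\omega<\infty$, so that the field lies in $L^4(\mathbb R^4)$ by Strichartz's inequality [2].

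The transform-limited pulse with the same spectrum has the power

$$
P(\tau)=\frac1{2\pi}\Big|\int d\omega\,A(\omega)e^{-i\omega\tau}\Big|^2 .
$$

The field invariants $\mathcal S$ and $\mathcal P$ are given by $(\mathbf E+i\mathbf B)^2=2(\mathcal S+i\mathcal P)$. The field is *null* if both vanish everywhere.

### 2.2 The emission amplitude

For frequencies far below $m$ and fields far below $m^2/e$, the interaction is that of Euler and Kockel [3],

$$
\Gamma=\int d^4x\,\Delta\mathcal L,\qquad \Delta\mathcal L=\lambda(4\mathcal S^2+7\mathcal P^2).
$$

The vacuum emission amplitude [4] is the term linear in an additional photon. In the normalisation (2) it reads

$$
g_h=i\omega\,\frac{\delta\Gamma}{\delta\bar f_h},\qquad A_s(\omega)=\|g(\omega)\|,\qquad N_s=\int\frac{d\omega}{\omega}A_s^2,
$$

where $N_s$ is the number of signal photons.

The Fourier transforms of $\mathbf U^2$, $\mathbf U\cdot\bar{\mathbf V}$ and $\bar{\mathbf V}^2$ are supported in the forward cone, the spacelike region and the backward cone, respectively. Plancherel's theorem therefore gives

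$$
\Gamma=\frac\lambda8\int d^4x\,\Big\{11\big(|\mathbf U^2|^2+|\mathbf V^2|^2+4|\mathbf U\cdot\bar{\mathbf V}|^2\big)-6\,\mathrm{Re}\big[\mathbf U^2\bar{\mathbf V}^2+2(\mathbf U\cdot\bar{\mathbf V})^2\big]\Big\}.
$$

Inserting (2), we obtain

$$
\Gamma=\frac{\lambda}{128\pi^2}\int\prod_{i=1}^4 d\omega_i\;\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,M\big(f(\omega_1),\dots,f(\omega_4)\big), \tag{3}
$$

$$
M(\phi_1,\dots,\phi_4)=\int\prod_i d^2n_i\;\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\sum_h T_{h_1h_2;h_3h_4}\,\phi_{1h_1}\phi_{2h_2}\bar\phi_{3h_3}\bar\phi_{4h_4}.
$$

With $\sigma_{ij}=4\omega_i\omega_j\,\mathbf e_i\cdot\mathbf e_j$, the kernel has the entries

$$
T_{++;++}=11\sigma_{12}\bar\sigma_{34},\qquad T_{+-;+-}=11\sigma_{14}\bar\sigma_{23},\qquad T_{+-;-+}=11\sigma_{13}\bar\sigma_{24},
$$

$$
T_{++;--}=-3(\sigma_{12}\sigma_{34}+\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23}).
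$$

Reversing all helicities conjugates an entry, and the remaining entries vanish.

Let $s=2k_1\cdot k_2$, $t=-2k_1\cdot k_3$, $u=-2k_1\cdot k_4$ and $\Sigma=s^2+t^2+u^2$. Since $|\sigma_{ij}|=2k_i\cdot k_j$, the four entries are bounded in modulus by

$$
11s^2,\qquad 11u^2,\qquad 11t^2,\qquad 3\Sigma . \tag{4}
$$

### 2.3 A four-frequency inequality

Result (I) rests on the following estimate. For all profiles $\phi_i$ and all frequencies with $\omega_1+\omega_2=\omega_3+\omega_4\equiv\mathcal E$,

$$
|M(\phi_1,\dots,\phi_4)|\le 448\pi\,\frac{\sqrt{\omega_1\omega_2\omega_3\omega_4}}{\mathcal E}\,\prod_i\|\phi_i\|. \tag{5}
$$

To prove it, normalise $\|\phi_i\|=1$. Replace each $\phi_{ih}$ by its modulus and $T$ by the majorant (4).

*Step 1: reduction to two frequencies.* Fix $k_1+k_2$, and let $\theta$ be the scattering angle in the centre-of-mass frame. Then $t,u=-s(1\mp\cos\theta)/2$ and $\Sigma=s^2(5+P_2)/3$, where $P_l=P_l(\cos\theta)$ is a Legendre polynomial.

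The majorant is diagonal in the four helicity combinations below. The last column defines a new kernel $\hat T$.

| Combination | Majorant (4) | $\hat T$ |
|---|---|---|
| $(++)+(--)$ | $s^2(16+P_2)$ | unchanged |
| $(++)-(--)$ | $s^2(6-P_2)$ | $\frac{11}{3}s^2(2+P_2)$ |
| $(+-)+(-+)$ | $\frac{11}{3}s^2(2+P_2)$ | unchanged |
| $(+-)-(-+)$ | $11s^2P_1$ | unchanged |

Each $P_l$ is a positive semidefinite kernel on the sphere, by the addition theorem. Each Legendre coefficient of $\hat T$ is at least the modulus of the corresponding coefficient of the majorant. The Cauchy–Schwarz inequality, applied to these kernels and to the integral over $\mathbf k_1+\mathbf k_2$, gives

$$
|M|^2\le \hat M_{12}\,\hat M_{34}. \tag{6}
$$

Here $\hat M_{12}$ is the form with kernel $\hat T$ in which photons 3 and 4 have the same frequencies and profiles as photons 1 and 2. The form $\hat M_{34}$ is defined likewise. It suffices to show that $\hat M_{12}\le448\pi\,\omega_1\omega_2/\mathcal E$.

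*Step 2: removal of the helicities.* In the original basis,

$$
\hat T_{++;++}=7\Sigma,\qquad \hat T_{++;--}=11s^2-4\Sigma,
$$

and the mixed-helicity entries are as in (4). Write $(|\phi_{i+}|,|\phi_{i-}|)=x_i(\cos\vartheta_i,\sin\vartheta_i)$ and $c_{ij}=\cos(\vartheta_i-\vartheta_j)$. Using $s=-t-u$, the helicity sum becomes

$$
x_1x_2x_3x_4\big[(3t^2+3u^2+14tu)\,c_{12}c_{34}+11u^2c_{13}c_{24}+11t^2c_{14}c_{23}\big].
$$

All three coefficients are nonnegative and they add up to $7\Sigma$. The sum is therefore at most $7\Sigma\,x_1x_2x_3x_4$.

*Step 3: the scalar estimate.* Since $s=|t|+|u|$, we have the identity

$$
\Sigma=R(|t|)+R(|u|),\qquad R(y)=2y^2(2-y/s)\ge0 .
$$

We treat each term in its own exchange channel, using

$$
\int d^2n\,d^2n'\,\delta^3(\mathbf q-\omega\mathbf n+\omega'\mathbf n')\,(\cdots)=\frac{2\pi}{\omega\omega' q}\,\langle\cdots\rangle . \tag{7}
$$

This holds for $|\omega-\omega'|<q<\omega+\omega'$, and the integral vanishes otherwise. The bracket is the average over the azimuth $\varphi$ about $\mathbf q$. Recall that $\langle(a-b\cos\varphi)^{-1}\rangle=(a^2-b^2)^{-1/2}$.

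For $y=|t|$, take $\mathbf q=\mathbf k_1-\mathbf k_3=\mathbf k_4-\mathbf k_2$. Then $y=q^2$ and $q\le2\min(\omega_1,\omega_2)$. With $p_i^2=\omega_i^2-q^2/4$,

$$
s=2(\omega_1\omega_2+q^2/4-p_1p_2\cos\varphi),\qquad\text{so}\qquad \langle y/s\rangle=q/\mathcal E .
$$

For $y=|u|$, take $\mathbf q=\mathbf k_1-\mathbf k_4=\mathbf k_3-\mathbf k_2$. Then $y=q^2-\Delta^2$, where $\Delta=\omega_1-\omega_2$, and $q\le\mathcal E$. The vectors $\mathbf k_1$ and $\mathbf k_3$ lie on one circle. By Heron's formula its radius $p$ obeys $4p^2q^2=y(\mathcal E^2-q^2)$. Thus $s=y+4p^2\sin^2(\varphi/2)$, and again $\langle y/s\rangle=q/\mathcal E$.

In both channels, therefore,

$$
\frac{\langle R(y)\rangle}{q}=\frac{2y}{\mathcal E}\cdot\frac{y(2\mathcal E-q)}{q}\le\frac{8\omega_1\omega_2}{\mathcal E}\,y . \tag{8}
$$

In the first channel the inequality holds because $q(2\mathcal E-q)$ increases up to $q=2\min(\omega_1,\omega_2)$, where it equals $4\omega_1\omega_2$. In the second it holds because

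$$
(q^2-\Delta^2)(2\mathcal E-q)/q\le q(2\mathcal E-q)-\Delta^2\le\mathcal E^2-\Delta^2=4\omega_1\omega_2 .
$$

Now apply Cauchy–Schwarz to the pairs $(13),(24)$ in the first channel and to $(14),(23)$ in the second. In each factor, integrate out the pair whose profiles are absent, using (7) and (8).

What remains are averages of $y$, which involve only the mean directions $\mathbf m_i=\int d^2n\,\mathbf n\,x_i^2$. They equal $2\omega_i^2(1-\mathbf m_i^2)$ in the first channel and $2\omega_1\omega_2(1-\mathbf m_1\cdot\mathbf m_2)$ in the second. Hence

$$
\hat M_{12}\le 7\cdot\frac{32\pi\omega_1\omega_2}{\mathcal E}\Big[\sqrt{(1-\mathbf m_1^2)(1-\mathbf m_2^2)}+1-\mathbf m_1\cdot\mathbf m_2\Big].
$$

The bracket is at most 2, because $\sqrt{(1-a^2)(1-b^2)}+ab\le1$ for $0\le a,b\le1$. Together with (6), this proves (5).

## 3. Historical Interlude

Most work on laser-driven light-by-light scattering concerns chosen configurations. Lundström et al. [5] proposed a three-beam geometry, and King and Keitel [6] studied the collision of two focussed pulses. The emission formalism [4] later led to numerical solvers for general fields [7].

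The closest precursors of (I) are the searches of Valialshchikov, Karbstein, Seipt and Zepf [8,9]. They optimise finite families of beams numerically, identify crossed polarisations as best for two beams, and study dipole pulses. Dipole waves maximise the focal energy density at given power [10]. Arakcheev et al. [11] recently observed that the signal of Gaussian modes is nearly independent of their aperture. I know of no published bound on the signal spectrum that covers all fields.

The mathematical ideas also have a history. Step 3 adapts Foschi's use of Cauchy–Schwarz and of an identity among the three channel variables in the scalar restriction problem on the sphere [12]. Concentration at antipodal points was analysed by Frank, Lieb and Sabin [13]. The helicity reduction and the estimate (8) for unequal frequencies are what the present problem requires in addition.

As for (II), Schwinger showed that a plane wave produces no nonlinear vacuum effects [14]. Schrödinger had noticed that null fields solve nonlinear electrodynamics without derivative terms [15], an observation later applied to knotted fields [16]. Hervik, Ortaggio and Pravda [17] proved that a null field solving *every* higher-derivative theory must have all its differential invariants zero. That leaves open what happens in QED itself. We shall use the fact, familiar since Robinson [18], that the energy of a null field flows along straight rays.

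## 4. Finite Laser Pulses: Examples

### 4.1 Pair production by null fields

If a field is not null, then $\Gamma>0$. As $\Gamma$ is homogeneous in the field, its gradient cannot then vanish, so the vacuum emits light. For a null field the gradient does vanish. We establish (II) by showing that a field creating no pairs has a bounded spectrum, and that a null field cannot have one.

*A field creating no pairs has a bounded spectrum.* The lowest-order process is two-photon absorption [19]. Let the pair have momenta $p,p'$, total momentum $\mathcal K$, and centre-of-mass velocity $\beta=(1-4m^2/s)^{1/2}$.

Project the two Born diagrams on the spin singlet, for which $v\bar u\propto(\gamma\cdot p'-m)\gamma_5(\gamma\cdot p+m)$. The trace leaves a multiple of

$$
m\,\varepsilon_{\mu\nu\rho\sigma}k_1^\mu k_2^\nu\epsilon_1^\rho\epsilon_2^\sigma\Big(\frac1{p\cdot k_1}+\frac1{p\cdot k_2}\Big).
$$

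The numerator is proportional to $\mathbf E_1\cdot\mathbf B_2+\mathbf E_2\cdot\mathbf B_1$. With $\mathbf F_+=\mathbf ef_+$ and $\mathbf F_-=\bar{\mathbf e}f_-$, this is proportional to

$$
D=\mathbf F_+(k_1)\cdot\mathbf F_+(k_2)-\mathbf F_-(k_1)\cdot\mathbf F_-(k_2).
$$

In the rest frame of $\mathcal K$, the singlet amplitude is thus a nonzero multiple of the average of $D/(1-\beta^2z^2)$ over the photon direction $\hat{\mathbf k}$. Here $z=\hat{\mathbf p}\cdot\hat{\mathbf k}$. Heine's formula gives

$$
\frac1{1-\beta^2z^2}=\frac1\beta\sum_{l\ \rm even}(2l+1)\,Q_l(1/\beta)\,P_l(z), \tag{9}
$$

and all the Legendre functions $Q_l(1/\beta)$ are positive. By Bose symmetry $D$ is even in $\hat{\mathbf k}$. So if no pairs are created, $D=0$ for almost all $k_1,k_2$ with $s>4m^2$.

Suppose that $f_+$ is nonzero at arbitrarily high frequencies. Within $\{f_+\ne0\}$, choose two sets of positive measure, away from $\omega=0$ and with directions in disjoint closed caps. Every direction lies at least a fixed angle away from one of the caps. Hence one of the sets, $X$, and a high-frequency set $Y\subset\{f_+\neq0\}$ of positive measure satisfy $s>4m^2$ throughout $X\times Y$.

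In a stereographic coordinate $\zeta$ we have $\mathbf e\propto(1-\zeta^2,\,i(1+\zeta^2),\,-2\zeta)$. Three distinct directions therefore give linearly independent vectors $\mathbf e$. Imposing $D=0$ at three typical points of $Y$ yields $\mathbf F_+=L\mathbf F_-$ almost everywhere on $X$, with a constant matrix $L\ne0$.

It follows that the polynomial $\mathbf e(\zeta)\times L\bar{\mathbf e}(\bar\zeta)$ vanishes on a set of positive measure. It then vanishes identically, with $\zeta$ and $\bar\zeta$ treated as independent. Fixing $\bar\zeta$ with $L\bar{\mathbf e}\neq0$ would make all the $\mathbf e(\zeta)$ parallel, which is false. The same argument applies to $f_-$.

*A nonzero null field has an unbounded spectrum.* If the spectrum is bounded, (2) shows that the energy density $\rho=(\mathbf E^2+\mathbf B^2)/2$ is an entire function of $x$.

For a null field, $T^{\mu\nu}=\rho\,v^\mu v^\nu$ with $v=(1,\mathbf v)$ and $|\mathbf v|=1$. Where $\rho>0$, conservation of $T^{\mu\nu}$ gives the equations of dust,

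$$
\partial_\tau\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad \partial_\tau\mathbf v+\mathbf v\cdot\nabla\mathbf v=0 .
$$

Choose a point with $\rho(0,\mathbf x)>0$, and evaluate $\mathbf v$ and $\nabla\mathbf v$ there. For small $\tau$, the dust equations imply

$$
\rho(\tau,\mathbf x+\tau\mathbf v)\,\det(1+\tau\nabla\mathbf v)=\rho(0,\mathbf x).
$$

Both factors are entire in $\tau$, so this holds for all complex $\tau$. The determinant is then a polynomial without zeros, and so equals 1. Hence $\rho$ is constant along the ray.

But along the ray, (2) is the Fourier transform of an integrable function of $\omega(1-\mathbf n\cdot\mathbf v)$. It tends to zero by the Riemann–Lebesgue lemma. This contradiction proves (II).

*The Hopfion.* The simplest null pulse [20] has a single helicity. In spinor notation its covariant photon amplitude is

$$
a(k)=\sqrt C\,[k\ell]^2e^{-b\omega},\qquad |[k\ell]|^2=k\cdot\ell,\qquad \ell=(1,\hat{\mathbf z}),
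$$

where $b$ is its size. It contains

$$
N_L=\int\frac{d^3k}{(2\pi)^32\omega}\,|a|^2=\frac{C}{8\pi^2b^4}
$$

photons. For two photons of this helicity, the nonzero Born amplitudes are, up to fermion phases,

$$
\mathcal M_\pm=2e^2\sqrt{1-\beta^2}\,(\beta\pm1)\,\frac{\sigma_{12}/s}{1-\beta^2z^2},\qquad \sigma_{12}\propto\langle k_1k_2\rangle^2 .
$$

The pair amplitude is the average of $\mathcal M_\pm a_1a_2/16\pi$ over $\hat{\mathbf k}$.

In the rest frame of $\mathcal K$, the product $\sigma_{12}a_1a_2\propto([\ell k_1]\langle k_1k_2\rangle[k_2\ell])^2$ has the angular dependence $\sin^2\!\vartheta\,e^{2i\varphi}$ about $\ell$. It is a pure $l=2$ wave; the absence of $l=0$ is the null condition. The mean of $|a_1a_2|^2$ is $C^2(\mathcal K\cdot\ell)^4e^{-2b\mathcal K^0}/30$.

By (9), the average multiplies this wave by $Q_2(1/\beta)/\beta$. Including the pair phase space $\beta/8\pi$, the probability is

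$$
N_{e^+e^-}=\frac{\alpha^2C^2}{480\pi}\int\frac{d^4\mathcal K}{(2\pi)^4}\,(\mathcal K\cdot\ell)^4e^{-2b\mathcal K^0}\,\frac{1-\beta^4}{\beta}\,Q_2(1/\beta)^2 .
$$

At fixed $s$ we have $\int d^4\mathcal K\,\delta_+(\mathcal K^2-s)(\mathcal K\cdot\ell)^4e^{-2b\mathcal K^0}=\pi s^{5/2}K_5(2b\sqrt s)/b$. Therefore

$$
N_{e^+e^-}=\frac{\alpha^2N_L^2}{7680}\int_{4mb}^\infty dx\,x^6K_5(x)\,\frac{1-\beta^4}{\beta}\,Q_2(1/\beta)^2,\qquad \beta^2=1-\Big(\frac{4mb}{x}\Big)^2. \tag{10}
$$

For $mb\gg1$, the threshold behaviour $Q_2\simeq2\beta^3/15$ gives

$$
N_{e^+e^-}\simeq\frac{\pi}{900}\,\alpha^2N_L^2\,(mb)^3e^{-4mb}.
$$

Equation (10) is the leading term in the field amplitude at fixed $b$. It is negligible for optical pulses, but it is positive, although $\mathcal S=\mathcal P=0$ everywhere.

### 4.2 Light-by-light scattering

*The spectral bound.* Differentiating (3) and projecting on a unit profile $\phi$ gives

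$$
\langle\phi,g(\omega)\rangle=\frac{i\lambda\omega}{64\pi^2}\int d\omega_1d\omega_2\,M\big(f(\omega_1),f(\omega_2),f(\omega_3),\phi\big). \tag{11}
$$

Insert (5) and take the supremum over $\phi$. This proves (1) for almost every $\omega$. The bound includes all elastic and frequency-mixing channels, together with their interference.

Suppose now that the spectrum lies in $|\omega-\Omega|\le\delta\Omega$, with $\delta\le1$. The signal then has $\omega\le(1+3\delta)\Omega$, and

$$
\frac{2\sqrt{\omega\omega_1\omega_2\omega_3}}{\mathcal E}\le\frac{\mathcal E}{2}\le(1+\delta)\Omega .
$$

The remaining triple convolution in (1) is the spectrum of the transform-limited envelope multiplied by $P(\tau)$. Plancherel's theorem yields

$$
N_s\le(1+\delta)^2(1+3\delta)\int\frac{d\tau}{\Omega}\,\frac{P(\tau)^3}{P_c^2},\qquad P_c=\frac{45\,m^4}{14\,\alpha^2\Omega^2}. \tag{12}
$$

At a wavelength of 800 nm, $P_c\simeq4.2\times10^{23}$ W.

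*Sharpness.* We claim that for each $\eta<1$ there are a unit profile $\phi$ and a $\delta_0>0$ with the following property. For every spectrum with $\delta<\delta_0$, the pulse $f=A(\omega)\phi(\mathbf n)$ has $A_s\ge\eta A_{\max}$ at all frequencies.

For smooth $\phi$, the form $M(\phi,\phi,\phi,\phi)$ is continuous in the four frequencies. Indeed, it is a sum of spatial integrals of products of four fields, each of which is $O(1/r)$ locally uniformly in frequency. By (11), it is therefore enough to make $M$ approach $224\pi\Omega$, the bound (5), when all frequencies equal $\Omega$.

For the stationary field $f=\sqrt{2\pi P}\,\phi\,\delta(\omega-\Omega)$ of power $P$, equation (3) gives the time average

$$
\int d^3x\,\overline{\Delta\mathcal L}=\frac{\lambda P^2}{64\pi}\,M .
$$

We must thus approach the value $\frac72\lambda\Omega P^2$.

Take two opposing beams of power $P/2$ each. Their amplitudes are the transverse projections of $\hat{\mathbf x}\,e^{-n_\perp^2/\kappa^2}$ near $\mathbf n=\hat{\mathbf z}$ and of $\hat{\mathbf y}\,e^{-n_\perp^2/\kappa^2}$ near $\mathbf n=-\hat{\mathbf z}$, smoothly cut off. These are exact Maxwell fields, with $w=2/\Omega\kappa$ and $z_R=\Omega w^2/2$.

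In the variables $\mathbf x_\perp/w$ and $z/z_R$, their normalised envelopes converge locally uniformly to the paraxial Gaussian as $\kappa\to0$. In that limit $\mathcal S=0$ and $\mathcal P=2E_1E_2$. The standing-wave terms $e^{\pm4i\Omega z}$ drop out on compact sets of the scaled variables, by the Riemann–Lebesgue lemma. The region outside such a set can only add to the integral, since $\Delta\mathcal L\ge0$. Hence

$$
\liminf_{\kappa\to0}\int d^3x\,\overline{\Delta\mathcal L}\ \ge\ 28\lambda\Big(\frac P2\Big)^2\int\frac{dz}{\pi w^2(1+z^2/z_R^2)}=\frac72\lambda\Omega P^2 .
$$

This proves the claim, and with it the sharpness of (12) as $\delta\to0$.

It also settles the question about focussing raised in [1]. At fixed power, no power of $\kappa$ need suppress the signal. The optimum is approached by *weak* focussing, with pulses long compared to the Rayleigh length.

*Dipole pulses.* Consider any field with $\mathcal P\equiv0$, such as a pulse of electric or magnetic dipole type about a fixed axis. Multiplying $\mathbf E+i\mathbf B$ by $e^{i\pi/4}$ preserves the spectrum and turns $\mathcal S$ into $\mathcal P$. It therefore multiplies $A_s$ by exactly $7/4$.

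The rotated field obeys (1), so the original one has $A_s\le\frac47A_{\max}$. Such pulses yield at most $16/49$ of the limiting photon number, even though they include those with the largest focal field.

*The background-free signal.* Photons outside the laser band can in principle be isolated by a spectral filter. Take a flat spectrum with energy $W$ and transform-limited peak power $P_0$.

The triple convolution is then the quadratic B-spline, whose square has total integral $11/20$. Of this, $2\int_0^1(y^2/2)^2dy=1/10$ lies outside the band. Because (1) is saturated at all frequencies together, both of the following limits are sharp as $\delta\to0$:

$$
N_s\le\frac{11}{20}\,\frac W\Omega\Big(\frac{P_0}{P_c}\Big)^2,\qquad N_s^{\rm out}\le\frac1{10}\,\frac W\Omega\Big(\frac{P_0}{P_c}\Big)^2 .
$$

At finite $\delta$ they hold with the extra factor $(1+\delta)^2(1+3\delta)$.

For example, 250 J and 10 PW at 800 nm correspond to $\delta\simeq0.053$. No field with this spectrum gives more than about $4.1\times10^5$ signal photons per shot. At most about $7.5\times10^4$ of them lie outside the laser band.

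## 5. Conclusion

The laser spectrum alone limits the leading light-by-light signal, frequency by frequency. For narrow spectra we have found the optimal limit and the pulses that approach it. At the other extreme, Schwinger's inert plane wave has no counterpart of finite energy: every such field either emits light or creates pairs.

The bound applies to coherent emission at leading Heisenberg–Euler order, for a single passage of freely propagating light. It holds for broad and multi-colour spectra too, but we have not shown that it is sharp there. The pair production result concerns the lowest order in the field. The nonperturbative probability for an intense null pulse remains to be found.
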